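\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GOE}{\mathcal{H}}
\newcommand{\GSA}{\mathsf{GSA}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\title{A short proof of the Gaussian surface area bounds\\ for random spectrahedra}
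\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arunachalam, Regev and Yao proved that a random spectrahedron in $\R^n$ built from $d\times d$ Gaussian matrices has Gaussian surface area $\Theta(\sqrt{n/d})$ when $n^{3/4}\lesssim d\lesssim n$. We give a simpler proof, which uses neither nets nor small deviation inequalities for the largest eigenvalue, and which lowers the failure probability to $O(e^{-d})$.
\end{abstract}

\section{Introduction}

Given real symmetric $d\times d$ matrices $A^{(1)},\ldots,A^{(n)},B$, the set $S$ of all $x\in\R^n$ satisfying $\sum_i x_iA^{(i)}\preceq B$ is called a \emph{spectrahedron}. Its \emph{Gaussian surface area} is
\begin{equation}\label{eq:gsa}
\GSA(S)=\liminf_{\delta\to0^+}\frac{\G^n(S^{\mathrm{out}}_\delta)}{\delta},
\qquad S^{\mathrm{out}}_\delta=\{x\notin S:\mathrm{dist}(x,S)\le\delta\},
\end{equation}
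where $\G^n$ is the standard Gaussian measure. Among all convex sets in $\R^n$, the largest possible $\GSA$ has order $n^{1/4}$, by results of Ball~\cite{Ball} and Nazarov~\cite{Naz} (see~\cite{NP} for a simpler proof of the lower bound). For polytopes with $d$ facets, which correspond to diagonal matrices, another bound of Nazarov gives $O(\sqrt{\log d})$~\cite{KOS}. Arunachalam, Regev and Yao~\cite{ARY} showed that nothing like the latter bound holds for spectrahedra. Their example uses the Gaussian orthogonal ensemble $\GOE_d$, the law of $(\bG+\bG^T)/\sqrt2$ for a $d\times d$ matrix $\bG$ of independent standard normal entries. This note proves their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n,d\ge1$ be integers with $d\le n/16$, let $\bA^{(1)},\ldots,\bA^{(n)}\sim\GOE_d$ be independent, and let
\begin{equation}\label{eq:T}
\T=\Big\{x\in\R^n:\sum_i x_i\bA^{(i)}\preceq2\sqrt{nd}\cdot\mathbb{I}\Big\}.
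\end{equation}
If $d\ge n^{3/4}$, then $\GSA(\T)\ge c\sqrt{n/d}$ with probability at least $1-7e^{-d}$, where $c>0$ is a universal constant. For every $d\le n/16$, we have $\GSA(\T)\le2\sqrt n/\sqrt{\pi d}$ with probability at least $1-e^{-n/2}$.
\end{theorem}

In~\cite[Theorem 1]{ARY} the same two bounds are stated for all $d\le n/C$, with probabilities $1-C\exp(-dn^{-3/4}/C)$ and $1-e^{-n/50}$ respectively. That statement follows from Theorem~\ref{thm:main} with $C=16$: its first probability is negative when $d<n^{3/4}$, and is smaller than $1-7e^{-d}$ otherwise. For $d=\Theta(n^{3/4})$, where the surface area is $\Theta(n^{1/8})$, the failure probability improves from a constant to $\exp(-\Omega(n^{3/4}))$.

The proof in~\cite{ARY} estimates the density of the largest eigenvalue of $\sum_i x_i\bA^{(i)}$ using the small deviation inequalities of Ledoux and Rider~\cite{LR}. It converts this density into surface area by comparing inner and outer shells, which requires a net argument to control all the supporting hyperplanes of $\T$ at once. We instead write $\GSA(\T)$ exactly as an average over directions, so that it is enough to understand \emph{one fixed direction}. There the tangential part of the gradient of the largest eigenvalue is simply a Gaussian vector, and no net is needed. The average is also so well concentrated that a first moment bound on the largest eigenvalue suffices, and this bound takes a few lines to prove.

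Several ingredients come from earlier work. The use of polar coordinates, the $\chi$ density and Markov's inequality over directions is already in~\cite{ARY}. The law of the gradient in a fixed direction was found by Breiding, Kozhasov and Lerario~\cite[Section 4.1]{BKL}, in a Kac--Rice computation of the expected boundary volume of a random spectrahedron on the sphere. The first moment bound (Lemma~\ref{lem:edge}) is a known consequence of~\cite{LR}. Our proof of it borrows the test vector method from the left tail estimates in~\cite{LR,RRV}, and avoids the harder right tail altogether.

\section{Preliminaries}

Boldface letters denote random variables, and $\by$ is always uniform on the unit sphere $S^{n-1}$ and independent of everything else. We write $\lmax$ for the largest eigenvalue, $\|\cdot\|_F$ for the Frobenius norm, and $t_+=\max(t,0)$. The law of the length of a standard Gaussian vector in $\R^n$ is $\chi_n$, with density $h(r)=r^{n-1}e^{-r^2/2}/(2^{n/2-1}\Gamma(n/2))$ for $r>0$. This density will appear through the function
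\[
\varphi(u)=h(\sqrt n/u)/u\quad\text{for }u>0,\qquad \varphi(u)=0\quad\text{for }u\le0 .
\]

\begin{fact}\label{fact:chi}
For all $u$, we have $\varphi(u)\le1/\sqrt\pi$ and $|u|\varphi(u)\le1$. For $u\ge1/2$, we have $\varphi(u)\ge\frac13e^{-4n(u-1)^2}$.
\end{fact}

\begin{proof}
For $u>0$ we have $\varphi(u)=h(\sqrt n)\,e^{-n\kappa(u)}$, where $\kappa(u)=\ln u+(u^{-2}-1)/2\ge0$. By Stirling's formula~\cite{Jam}, $h(\sqrt n)=e^{-\theta/(6n)}/\sqrt\pi$ for some $\theta\in[0,1]$. The upper bounds follow since $e^{-n\kappa(u)}\le e^{-\kappa(u)}\le\min(1,\sqrt e/u)$. For the lower bound, $\ln u\le u-1$ gives $\kappa(u)\le(u-1)^2(2u+1)/(2u^2)$, which is at most $4(u-1)^2$ when $u\ge1/2$.
\end{proof}

We quote two textbook facts.

\begin{fact}[{\cite[Theorems 3.20 and 5.6]{BLM}}]\label{fact:conc}
If $F$ is $L$-Lipschitz and $\bg$ is a standard Gaussian vector, then $\Var F(\bg)\le L^2$ and $\Pr[F(\bg)>\E F(\bg)+t]\le e^{-t^2/(2L^2)}$ for all $t>0$.
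\end{fact}

In particular, a $\chi_m$ variable has variance at most $1$, and hence mean at least $\sqrt{m-1}$.

\begin{fact}\label{fact:goe}
Let $\bA\sim\GOE_d$.
\begin{enumerate}
\item \textup{\cite[Theorem II.11]{DS}} $\E\,\lmax(\bA)\le2\sqrt d$.
\item \textup{\cite{Tro,DE}} The spectrum of $\bA$ has the same law as that of the symmetric tridiagonal matrix $\bJ$ with independent entries $\bJ_{j,j}\sim N(0,2)$ and $\bJ_{j,j+1}\sim\chi_{d-j}$.
\end{enumerate}
\end{fact}

Item 1 is the Sudakov--Fernique comparison of $v^T\bA v$ with $2\langle\bg,v\rangle$ on the unit sphere, and Item 2 is Householder reduction. Together they give all that we need about the largest eigenvalue.

\begin{lemma}\label{lem:edge}
If $\bA\sim\GOE_d$, then $\E\,|\lmax(\bA)-2\sqrt d|\le36\,d^{-1/6}$.
\end{lemma}

\begin{proof}
Let $k=\lceil d^{1/3}\rceil$, and put $v_j=\sqrt{2/(k+1)}\,\sin\frac{\pi j}{k+1}$ for $j\le k$ and $v_j=0$ for $k<j\le d$. This is the top unit eigenvector of the path on $k$ vertices, so $\sum_jv_jv_{j+1}=\cos\frac{\pi}{k+1}$. The variable $\bQ=v^T\bJ v$ is at most $\blam=\lmax(\bJ)$, and it satisfies
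\begin{align*}
\E\,\bQ&\ge2\sqrt{d-k}\,\cos\frac{\pi}{k+1}\ge2\sqrt d\,\Big(1-\frac kd-\frac5{k^2}\Big)\ge2\sqrt d-14\,d^{-1/6},\\
\Var\bQ&\le2\sum_jv_j^4+4\sum_jv_j^2v_{j+1}^2\le6\max_jv_j^2\le12\,d^{-1/3}.
\end{align*}
Hence $\E(2\sqrt d-\bQ)_+\le18\,d^{-1/6}$. Since $\E\,\blam\le2\sqrt d$,
\[
\E\,|\blam-2\sqrt d|=\E[\blam-2\sqrt d]+2\,\E(2\sqrt d-\blam)_+\le2\,\E(2\sqrt d-\bQ)_+\le36\,d^{-1/6}.\qedhere
\]
\end{proof}

\section{Proof of main theorem}

We start with the formula for the surface area, which involves no randomness in the matrices. Given symmetric $A^{(1)},\ldots,A^{(n)}$, write $A(x)=\sum_ix_iA^{(i)}$, $f(x)=\lmax(A(x))$ and $\tau=2\sqrt{nd}$, so that the set in Eq.~\eqref{eq:T} is $\T=\{f\le\tau\}$. For $y\in S^{n-1}$, let $v$ be a top unit eigenvector of $A(y)$, chosen as a measurable function of the matrix $A(y)$, and set
\[
u(y)=\frac{f(y)}{2\sqrt d},\qquad W(y)=\big(v^TA^{(1)}v,\ldots,v^TA^{(n)}v\big).
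\]
For every $x\in\R^n$,
\begin{equation}\label{eq:support}
\langle W(y),x\rangle=v^TA(x)v\le f(x),\quad\text{with equality if $x$ is a positive multiple of $y$.}
\end{equation}
The function $f$ is convex and positively homogeneous. Thus for almost every $y$ it is differentiable at all positive multiples of $y$, and by Eq.~\eqref{eq:support} its gradient there is $W(y)$.

\begin{lemma}\label{lem:polar}
For any symmetric matrices $A^{(1)},\ldots,A^{(n)}$,
\[
\GSA(\T)=\frac1{2\sqrt d}\;\E_{\by}\big[\varphi(u(\by))\,\|W(\by)\|\big].
\]
\end{lemma}

\begin{proof}
A standard Gaussian vector can be written as $\br\by$ with $\br\sim\chi_n$, so we compute the measure of $\T^{\mathrm{out}}_\delta$ one ray at a time. Fix a direction $y$ at which $f$ is differentiable, and write $W=W(y)$. If $f(y)\le0$, the ray stays in $\T$ and contributes nothing. Otherwise it leaves $\T$ at radius $\rho=\tau/f(y)=\sqrt n/u(y)$. The distance to the convex set $\T$ is nondecreasing along the ray, so the ray meets $\T^{\mathrm{out}}_\delta$ in an interval of radii $(\rho,\rho+s_\delta]$.

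Let $\ell=\|W\|/f(y)$. By Eq.~\eqref{eq:support}, $\T$ lies in the halfspace $\langle W,x\rangle\le\tau$, and the point $(\rho+s)y$ is at distance $s/\ell$ from this halfspace. Hence $s_\delta\le\ell\delta$. Conversely, for fixed $0<t<\ell$ and small $\delta$,
\[
f\big((\rho+t\delta)y-\delta W/\|W\|\big)=\tau+\delta\big(tf(y)-\|W\|\big)+o(\delta)<\tau,
\]
so $s_\delta\ge t\delta$. Therefore $s_\delta/\delta\to\ell$ as $\delta\to0$, and
\[
\frac1\delta\Pr_{\br}\big[\br y\in\T^{\mathrm{out}}_\delta\big]=\frac1\delta\int_\rho^{\rho+s_\delta}h(r)\,dr\;\longrightarrow\;\ell\,h(\rho)=\frac{\varphi(u(y))\,\|W\|}{2\sqrt d}.
\]
Fact~\ref{fact:chi} gives $rh(r)\le\sqrt n$, so the left-hand side is at most $\ell\sqrt n/\rho=\|W\|/(2\sqrt d)$, which is bounded uniformly in $y$ and $\delta$. Averaging over $y$ and applying bounded convergence finishes the proof.
\end{proof}

By Eq.~\eqref{eq:support}, $W(y)=f(y)\,y+w(y)$ with $w(y)$ orthogonal to $y$. For random matrices, the tangential part $w(y)$ is a Gaussian vector, which gives the next lemma.

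\begin{lemma}\label{lem:tangent}
Let $n\ge2$ and let $\bA^{(1)},\ldots,\bA^{(n)}\sim\GOE_d$ be independent. Over the choice of these matrices,
\begin{enumerate}
\item $\E_{\by}\|w(\by)\|\le3\sqrt n$ with probability at least $1-e^{-n/2}$;
\item $\Pr_{\by}\big[\|w(\by)\|<\sqrt n\,\big]\le1/4$ with probability at least $1-6e^{-n/11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$ and extend it to an orthonormal basis $y,z_2,\ldots,z_n$. By rotation invariance of the Gaussian, $\bA(y),\bA(z_2),\ldots,\bA(z_n)$ are independent with law $\GOE_d$. The eigenvector $v$ depends only on $\bA(y)$. So, conditionally on $\bA(y)$, the coordinates $\langle w(y),z_j\rangle=v^T\bA(z_j)v$ are independent $N(0,2)$ variables. Consequently
\[
\E_{\bA,\by}\,e^{t\|w(\by)\|^2}=(1-4t)^{-(n-1)/2}\qquad\text{for }t<1/4.
\]
Take $t=1/8$. If Item 1 fails, then $\E_{\by}e^{\|w(\by)\|^2/8}>e^{9n/8}$ by Jensen's inequality. By Markov's inequality this has probability at most $e^{-9n/8}\,2^{(n-1)/2}\le e^{-n/2}$.

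Take $t=-1/4$. If Item 2 fails, then $\E_{\by}e^{-\|w(\by)\|^2/4}>e^{-n/4}/4$. This has probability at most $4e^{n/4}\,2^{-(n-1)/2}\le6e^{-n/11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, insert $\|W\|\le2\sqrt d\,|u|+\|w\|$ into Lemma~\ref{lem:polar}. By Fact~\ref{fact:chi} and Item 1 of Lemma~\ref{lem:tangent}, with probability at least $1-e^{-n/2}$,
\[
\GSA(\T)\le1+\frac{\E_{\by}\|w(\by)\|}{2\sqrt{\pi d}}\le1+\frac{3\sqrt n}{2\sqrt{\pi d}}\le\frac{2\sqrt n}{\sqrt{\pi d}},
\]
where the last step uses $n/d\ge16>4\pi$.

For the lower bound, assume $n^{3/4}\le d\le n/16$, which forces $n\ge2^{16}$. Consider
\[
\bZ=\E_{\by}\,\big|f(\by)-2\sqrt d\,\big| .
\]
Since $\bA(y)\sim\GOE_d$ for each $y$, Lemma~\ref{lem:edge} gives $\E\,\bZ\le36\,d^{-1/6}\le36\sqrt{d/n}$. Now write $\bA^{(i)}=(\bG^{(i)}+\bG^{(i)T})/\sqrt2$. Adding a matrix $\Delta^{(i)}$ to each $\bG^{(i)}$ changes $\bZ$ by at most
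\[
\sqrt2\;\E_{\by}\Big\|\sum_i\by_i\Delta^{(i)}\Big\|_F\le\Big(\frac2n\sum_i\|\Delta^{(i)}\|_F^2\Big)^{1/2},
\]
by Cauchy--Schwarz and $\E\,\by\by^T=\mathbb{I}/n$. So $\bZ$ is a $\sqrt{2/n}$-Lipschitz function of a standard Gaussian vector, and Fact~\ref{fact:conc} shows that $\bZ\le38\sqrt{d/n}$ with probability at least $1-e^{-d}$. On this event, by Markov's inequality,
\begin{equation}\label{eq:half}
\Pr_{\by}\big[\,|u(\by)-1|\le40/\sqrt n\,\big]\ge1/2 .
\end{equation}

Eq.~\eqref{eq:half} and Item 2 of Lemma~\ref{lem:tangent} hold together with probability at least $1-e^{-d}-6e^{-n/11}\ge1-7e^{-d}$. When they do, at least a quarter of all directions $y$ satisfy both $|u(y)-1|\le40/\sqrt n\le1/2$ and $\|W(y)\|\ge\|w(y)\|\ge\sqrt n$. For these directions $\varphi(u(y))\ge c_0$ by Fact~\ref{fact:chi}, where $c_0=\frac13e^{-4\cdot40^2}$. Lemma~\ref{lem:polar} now gives $\GSA(\T)\ge(c_0/8)\sqrt{n/d}$.
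\end{proof}

\paragraph{Remark.} Facts~\ref{fact:conc} and~\ref{fact:goe}, Lemma~\ref{lem:edge} and the variable $\bZ$ serve only to establish Eq.~\eqref{eq:half}. A reader willing to quote~\cite[Theorem 1]{LR}, as is done in~\cite{ARY}, can omit all of them. That theorem gives $\Pr_{\bA,\by}[\,|u(\by)-1|>1/\sqrt n\,]\le C\exp(-dn^{-3/4}/C)$ for a universal $C$, and Markov's inequality then yields Eq.~\eqref{eq:half} with a probability of the form stated in~\cite{ARY}.

\end{document}
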